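\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\W}{\mathcal W}
\newcommand{\T}{\mathcal T}
\newcommand{\U}{\mathcal U}
\newcommand{\G}{\mathcal G}
\newcommand{\D}{\mathcal D}
\newcommand{\K}{\mathcal K}
\newcommand{\Ll}{\mathcal L}
\newcommand{\A}{\mathbf A}
\newcommand{\El}{\mathbf E}
\newcommand{\F}{\mathbf F}
\newcommand{\e}{\mathrm e}
\newcommand{\di}{\,\mathrm d}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Cc}{C_{\mathrm c}^\infty}
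\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\sto}{\xrightarrow{\,s\,}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A short proof of the Kubo formula]{A short proof of the Kubo formula for ergodic magnetic Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the linear response theorems of Bouclet, Germinet, Klein and Schenker, under their hypotheses: unique solvability of the Liouville equation, the Kubo formula, and the Kubo--St\v{r}eda formula in a region of localization. The density matrix is obtained by conjugating the equilibrium state with a wave operator. The proof needs no estimate on the spatial decay of functions of the Hamiltonian and no theory of unbounded measurable operators.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Kubo formula expresses the conductivity of an electron gas through its equilibrium state and its unperturbed dynamics. At zero temperature it leads to the Kubo--St\v{r}eda formula, on which the theory of the integer quantum Hall effect in disordered samples rests \cite{BES,AG}. For ergodic magnetic Schr\"odinger operators in the continuum, with the Fermi energy allowed to lie in a region of localization, both formulas were derived from the Liouville equation by Bouclet, Germinet, Klein and Schenker \cite{BGKS}. Dombrowski and Germinet \cite{DG} recast that derivation in noncommutative $L^p$-spaces, referring to \cite{BGKS} for the estimates on the propagator and the regularity of the initial state. De Nittis and Lein \cite{DL} developed an abstract version, with hypotheses to be checked in each model. Kang and Klein \cite{KK} solved the Liouville equation for more singular potentials.

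In this article we prove the main theorems of \cite{BGKS} by a shorter route. We first describe the setting and the results, and then explain what is done differently.

The Hamiltonian is an ergodic operator $H_\omega=(-i\nabla-\A_\omega)^2+V_\omega$ on $\mathrm L^2(\R^d)$, as in Assumption~\ref{assH}. We usually drop $\omega$. After adding a constant to $V$ we may suppose $H\ge1$, and we set $R=H^{-1}$. The equilibrium state $\zeta\ge0$ is a function of $H$, as in Assumption~\ref{assZ}. It may be a Fermi--Dirac distribution at positive temperature, or a Fermi projection $P$ with
\[
\E\,\bigl\||x|\,P\chi_0\bigr\|_{\HS}^2<\infty .
\]
Here $\chi_0$ is the indicator of the unit cube at the origin and $\|\cdot\|_{\HS}$ is the Hilbert--Schmidt norm.

Given $\eta>0$ and $\El\in\R^d$, the electric field and its vector potential are
\[
\El(t)=\e^{\eta t_-}\El,\qquad \F(t)=\int_{-\infty}^t\El(r)\di r,\qquad t_-=\min\{t,0\}.
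\]
Write $\G_q(A)=\e^{iq\cdot x}A\e^{-iq\cdot x}$ for $q\in\R^d$, and let $v_j=2(-i\partial_{x_j}-\A_j)$ be the velocity. We denote by $H(t)$, $R(t)$, $v_j(t)$, $\zeta(t)$ the images of $H$, $R$, $v_j$, $\zeta$ under $\G_{\F(t)}$. Thus $H(t)=(-i\nabla-\A-\F(t))^2+V$. With $U(t,s)$ the propagator of $H(t)$, put
\[
\U(t,s)(A)=U(t,s)AU(s,t),\qquad \U^{(0)}(t)(A)=\e^{-itH}A\e^{itH}.
\]

Let $\M$ be the algebra of bounded covariant operators and $\T(A)=\E\tr(\chi_0A\chi_0)$ the trace per unit volume. For $p=1,2$, let $\M_p$ consist of the $A\in\M$ with $\|A\|_p=\T(|A|^p)^{1/p}<\infty$, and let $L^p$ be its completion (see Section~\ref{seccov}). For $A=RY$ with $Y\in L^p$ we set $HA=Y$ and $v_jA=(v_jR)Y$, and likewise at time $t$. If $A$ and $A^*$ are both of this form, we set
\[
[H(t),A]_\ddagger=H(t)A-(H(t)A^*)^* .
\]

\begin{theorem}\label{thm1}
Under Assumptions~\ref{assH} and~\ref{assZ}, and for $p=1,2$, the problem
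\begin{equation}\label{liouville}
i\partial_t\varrho(t)=[H(t),\varrho(t)]_\ddagger,\qquad \lim_{t\to-\infty}\varrho(t)=\zeta
\end{equation}
has exactly one solution in $L^p$. It does not depend on $p$, both $\varrho(t)$ and $H(t)\varrho(t)$ belong to $\M_1\subset\M_2$, and in $L^p$ we have
\begin{align}
\varrho(t)&=\lim_{s\to-\infty}\U(t,s)(\zeta)=\lim_{s\to-\infty}\U(t,s)(\zeta(s))\label{limits}\\
&=\zeta(t)-i\int_{-\infty}^t\e^{\eta r_-}\,\U(t,r)\bigl([\El\cdot x,\zeta(r)]\bigr)\di r.\label{duhamel}
\end{align}
Moreover, $\varrho(t)=\U(t,s)(\varrho(s))$, $\varrho(t)\ge0$, and $\|\varrho(t)\|_p=\|\zeta\|_p$ for $p=1,2,\infty$. If $\zeta$ is a projection, so is $\varrho(t)$.
\end{theorem}

The net current at time $0$ is
\[
J_j(\eta,\El)=\T(v_j(0)\varrho(0))-\T(v_j\zeta).
\]
The second term is in fact zero (Lemma~\ref{lemeq}).

\begin{theorem}\label{thm2}
Under the same assumptions, for each $\eta>0$ the map $\El\mapsto J(\eta,\El)$ is differentiable at $\El=0$, and its derivative is the matrix
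\begin{equation}\label{kubo}
\sigma_{jk}(\eta)=-\T\Bigl\{\int_{-\infty}^0\e^{\eta r}\,v_j\,\U^{(0)}(-r)\bigl(i[x_k,\zeta]\bigr)\di r\Bigr\}.
\end{equation}
\end{theorem}

\begin{theorem}\label{thm3}
If in addition $\zeta=P$ is a projection, then
\begin{equation}\label{streda}
\sigma_{jk}:=\lim_{\eta\downarrow0}\sigma_{jk}(\eta)=-i\,\T\bigl\{P\,\bigl[[x_j,P],[x_k,P]\bigr]\bigr\}.
\end{equation}
In particular $\sigma_{jk}=-\sigma_{kj}$ and $\sigma_{jj}=0$.
\end{theorem}

\begin{corollary}\label{cor}
If $\A=0$ in Theorem~\ref{thm3}, then $\sigma_{jk}=0$ for all $j,k$.
\end{corollary}

These are Theorems 1.1--1.3 and Corollary 1.4 of \cite{BGKS}. In the notation used there, $\M=\K_\infty$, $\M_p=\K_p^{(0)}$, $L^1=\overline{\K_1}$ and $L^2=\K_2$, while $\odot_L$, $\odot_R$, $\diamond$ and $\ddagger$ are our products and adjoint. Their space $\K_1$ lies between $\M_1$ and $L^1$, so Theorem~\ref{thm1} gives existence and uniqueness in $\K_1$ as well. The version with the Liouvillian in place of the commutator is covered in Remark~\ref{remL}.

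The proof differs from the earlier ones in four places.
\begin{enumerate}
\item The solution is written as $\varrho(t)=\Gamma(t)\zeta\Gamma(t)^*$, with $\Gamma(t)$ a wave operator. Its properties can be read off from this formula. We do not have to differentiate the integral \eqref{duhamel}, which is what calls for a calculus of commutators between $H(t)$ and unbounded covariant operators.
\item Multiplying the Liouville equation by $R(t)$ on both sides removes $H(t)$ from it. Uniqueness and \eqref{duhamel} then follow from one application of the product rule (Lemma~\ref{lemvar}), with no discussion of cores.
\item The regularity of $\zeta$ comes from a bound on the density of states and a Lipschitz estimate (Lemmas~\ref{lemweyl} and~\ref{lemsmooth}). These two short lemmas replace the weighted trace bounds, the Combes--Thomas estimate, the Helffer--Sj\"ostrand formula and the kernel decay estimates used in \cite{BGKS}.
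\item The velocity is never cut off in energy. Theorem~\ref{thm2} reduces to one strong limit, and Theorem~\ref{thm3} to an identity for the single block $(1-P)[x_j,P]P$.
\end{enumerate}

Several ingredients are borrowed. The choice of gauge, the norms, and the route from \eqref{duhamel} to \eqref{kubo} are those of \cite{BGKS}. The description of $i[x_j,\cdot\,]$ as the generator of gauge transformations goes back to Bellissard, see \cite{BES}. The adiabatic limit uses the off-diagonal form of $[x_j,P]$ and the spectral theorem for the Liouvillian, as in \cite{BES,AG,BGKS}. The wave operator representation was used by Cornean, Duclos, Nenciu and Purice \cite{CDNP} for a bounded bias in finite volume, and we construct $\Gamma(t)$ by Cook's method \cite{Co}. A different weak form of the Liouville equation, by quadratic forms, appears in \cite{KK}. Lemma~\ref{lemW} is an argument of Kato \cite{K2}, Lemma~\ref{lemnorms} is classical \cite[Section~V.2]{T}, and the Fourier argument in Lemma~\ref{lemsmooth} is familiar from the theory of derivations \cite[Section~3.2]{BR}. We include their proofs.

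Beyond textbook operator theory, we quote only the Leinfelder--Simader theorem, the diamagnetic inequalities, Kato's existence theorem for propagators, and the measurability of functions of a random operator. No result of \cite{BGKS} is used.

\section{Magnetic Schr\"odinger operators and time-dependent fields}\label{secop}

In this section $\omega$ is fixed.

\subsection{Magnetic Schr\"odinger operators}

The \emph{Leinfelder--Simader conditions} require that $\A\in\mathrm L^4_{\rm loc}(\R^d;\R^d)$, $\nabla\cdot\A\in\mathrm L^2_{\rm loc}$, and $V=V_+-V_-$ with $0\le V_\pm\in\mathrm L^2_{\rm loc}$ and
\begin{equation}\label{rel}
\|V_-\psi\|\le\alpha\|\Delta\psi\|+\beta\|\psi\|\quad\text{on }\D(\Delta),\qquad 0\le\alpha<1,\ \ \beta\ge0 .
\end{equation}
Let $D=-i\nabla-\A$. Under these conditions $H=D^2+V$ and $K=D^2$ are essentially self-adjoint on $\Cc=\Cc(\R^d)$ \cite[Theorem~3]{LS}. We write $\D$ for the domain of $H$. The diamagnetic inequalities \cite{LS,Si} state that, almost everywhere,
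\begin{equation}\label{dia}
\bigl|\nabla|\psi|\bigr|\le|D\psi|\quad(\psi\in\Cc),\qquad
|\e^{-tK}\psi|\le\e^{t\Delta}|\psi|\quad(\psi\in\mathrm L^2,\ t>0).
\end{equation}

Take $\mu>\beta/(1-\alpha)$ and put $\theta=\alpha+\beta/\mu<1$. By \eqref{rel}, $V_-^2\le\theta^2(\mu-\Delta)^2$. The square root is operator monotone, so $V_-\le\theta(\mu-\Delta)$ as forms. Applying this to $|\psi|$ and using \eqref{dia}, we get
\[
\la\psi,H\psi\ra\ge(1-\theta)\|D\psi\|^2-\mu\|\psi\|^2,\qquad\psi\in\Cc.
\]
In particular $H\ge-\beta/(1-\alpha)$. Adding a constant to $V$, and translating the functions of $H$ accordingly, affects neither the hypotheses nor the conclusions of our theorems. We add $\mu+1$. From now on, with $\kappa=(1-\theta)^{-1}$,
\begin{equation}\label{form}
H\ge1,\qquad\|D\psi\|^2=\|K^{1/2}\psi\|^2\le\kappa\la\psi,H\psi\ra\quad(\psi\in\D).
\end{equation}
The passage from $\Cc$ to $\D$ is by closure. Thus $v_j=2D_j$, which equals $i[H,x_j]$ on $\Cc$, is symmetric on $\D$ and infinitesimally $H$-bounded. Also $\|q\cdot vR\|\le c|q|$, where $c=2\sqrt\kappa$.

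Let $H_q=\G_q(H)$ and $R_q=\G_q(R)$. On the core $\Cc$ we have $H_q=H-q\cdot v+|q|^2$. By the Kato--Rellich theorem, $H_q$ has domain $\D$ and this identity holds on $\D$. Hence
\begin{equation}\label{eps}
\|(H_q-H)R\|\le\varepsilon(q):=c|q|+|q|^2 .
\end{equation}
The polynomial $q\mapsto H_qR$ has the bounded inverse $HR_q=\G_q(H_{-q}R)$. Therefore $HR_q$, $R_q$ and $v_jR_q$ are smooth in $q$ in operator norm. The resolvent identity gives
\begin{equation}\label{dR}
\partial_{q_j}R_q=R_q\,\G_q(v_jR),\qquad\|R_q-R\|\le c|q| .
\end{equation}

\subsection{The propagator and the wave operator}

The operators $H(t)=H_{\F(t)}$ are self-adjoint on $\D$, and $t\mapsto H(t)\psi$ is $C^1$ for each $\psi\in\D$. For any such family, Kato's theorem (\cite{K1}, \cite[Theorem~X.70]{RS}; see \cite{SG} for this form of the hypothesis) gives a unique jointly strongly continuous family of unitaries with $U(t,t)=1$, $U(t,r)U(r,s)=U(t,s)$, $U(t,s)\D=\D$ and
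\[
i\partial_tU(t,s)\psi=H(t)U(t,s)\psi,\qquad i\partial_sU(t,s)\psi=-U(t,s)H(s)\psi\qquad(\psi\in\D).
\]
It is the strong limit of the time-ordered products $\prod_l\e^{-i(t_{l+1}-t_l)H(t_l)}$ along a fixed sequence of partitions.

\begin{lemma}\label{lemW}
The operator $W(t,s)=H(t)U(t,s)R(s)$ and its adjoint are bounded and jointly strongly continuous, and
\begin{equation}\label{WU}
\|W(t,s)-U(t,s)\|\le\e^{w(t,s)}-1,\qquad w(t,s)=c\,\Bigl|\int_s^t|\El(r)|\di r\Bigr| .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{dR}, $\dot R(r)=R(r)N(r)$, where $N(r)=\El(r)\cdot v(r)R(r)$ is norm continuous and $\|N(r)\|\le c|\El(r)|$. For $\psi\in\D$, differentiate $U(t,r)R(r)U(r,s)\psi$ in $r$. The two terms containing $H(r)$ cancel, and integration gives
\[
U(t,s)R(s)=R(t)U(t,s)-\int_s^tU(t,r)R(r)\,N(r)U(r,s)\di r .
\]
Iterating this identity yields $U(t,s)R(s)=R(t)\sum_{n\ge0}W_n(t,s)$, where
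\[
W_0=U,\qquad W_{n+1}(t,s)=-\int_s^tW_n(t,r)N(r)U(r,s)\di r .
\]
Indeed, both $W_n$ and the $n$th remainder have norm at most $w^n/n!$. Each $W_n$ and each $W_n^*$ is jointly strongly continuous, and the lemma follows.
\end{proof}

\begin{lemma}\label{lemwave}
The strong limit $\Gamma(t)=\lim_{s\to-\infty}U(t,s)\e^{-isH}$ exists. It is an isometry, it maps $\D$ into $\D$, and
\[
\Gamma(t)=U(t,s)\Gamma(s),\qquad\|H(t)\Gamma(t)R\|\le\e^{w(t,-\infty)} .
\]
Moreover, $U(t,s)\to\e^{-i(t-s)H}$ strongly as $\El\to0$.
\end{lemma}

\begin{proof}
For $\psi\in\D$, \eqref{eps} gives
\[
\|\partial_rU(t,r)\e^{-irH}\psi\|=\|(H(r)-H)\e^{-irH}\psi\|\le\varepsilon(\F(r))\|H\psi\| .
\]
The right side is integrable at $-\infty$, so the limit exists. Its integral between $s$ and $t$ tends to $0$ with $\El$, which proves the last assertion. Finally,
\[
H(t)U(t,s)\e^{-isH}R=W(t,s)\,H(s)R\,\e^{-isH}
\]
has norm at most $\e^{w(t,s)}(1+\varepsilon(\F(s)))$. Since the graph of $H(t)$ is weakly closed, we may let $s\to-\infty$.
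\end{proof}

\section{Covariant operators and their trace}\label{seccov}

\subsection{The spaces $L^1$ and $L^2$}

Let $\tau$ be an ergodic measure preserving action of $\Z^d$ on a probability space $(\Omega,\mathbb P)$. Fix a real matrix $\Theta$, and let $(T_a\psi)(x)=\e^{ia\cdot\Theta x}\psi(x-a)$, $a\in\Z^d$, be the magnetic translations. Let $\Lambda$ be the unit cube centered at $0$ and $\chi_a$ the indicator of $a+\Lambda$.

A family $A_\omega$ is \emph{covariant} if $T_aA_\omega T_a^*=A_{\tau(a)\omega}$. The $*$-algebra $\M$ consists of the weakly measurable covariant families with $\|A\|_\infty=\operatorname{ess\,sup}\|A_\omega\|<\infty$, modulo null sets. We write $B_n\sto B$ if $\sup_n\|B_n\|_\infty<\infty$ and $B_{n,\omega}\to B_\omega$ strongly for almost every $\omega$. Since $\M$ is closed under such limits, it is stable under bounded Borel functional calculus and under the polar decomposition $A=u|A|$. Set
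\[
\|A\|_2^2=\E\,\|A\chi_0\|_{\HS}^2,\qquad\|A\|_1=\E\tr(\chi_0|A|\chi_0),\qquad\M_p=\{A\in\M:\|A\|_p<\infty\}.
\]
Since $|A|^2\le\|A\|_\infty|A|$, we have $\M_1\subset\M_2$.

\begin{lemma}\label{lemnorms}
For $p=1,2$, $\|\cdot\|_p$ is a norm on $\M_p$, and the following hold.
\begin{enumerate}
\item[(i)] $\|A^*\|_p=\|A\|_p$ and $\|BAC\|_p\le\|B\|_\infty\|A\|_p\|C\|_\infty$.
\item[(ii)] $\|AB\|_1\le\|A\|_2\|B\|_2$, and each element of $\M_1$ is a product $AB$ for which equality holds.
\item[(iii)] $\T$ is defined on $\M_1$, with $|\T(A)|\le\|A\|_1$. We have $\T(AB)=\T(BA)$ if $A,B\in\M_2$, and also if $A\in\M_1$, $B\in\M$.
\end{enumerate}
\end{lemma}

\begin{proof}
By covariance, $A\chi_0=0$ implies $A=0$, and
\[
\|A\|_2^2=\sum_a\E\|\chi_aA\chi_0\|_{\HS}^2=\sum_a\E\|\chi_0A\chi_{-a}\|_{\HS}^2=\|A^*\|_2^2 .
\]
Together with the obvious bound $\|BA\|_2\le\|B\|_\infty\|A\|_2$, this proves (i) for $p=2$. The norm on $\M_2$ comes from the inner product $\la A,B\ra=\T(A^*B)$, so polarization gives $\T(AB)=\T(BA)$ on $\M_2$.

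If $AB=u|AB|$, then $\|AB\|_1=\T(u^*AB)\le\|A\|_2\|B\|_2$. If $C=u|C|\in\M_1$, the factorization $C=(u|C|^{1/2})|C|^{1/2}$ gives equality. This proves (ii), and (ii) transfers the rest of (i) and (iii) from $\M_2$ to $\M_1$. Finally, if $A+B=u|A+B|$, then $\|A+B\|_1=\T(u^*A)+\T(u^*B)\le\|A\|_1+\|B\|_1$.
\end{proof}

The adjoint, the products and the trace in Lemma~\ref{lemnorms} extend by continuity to the completions $L^1$ and $L^2$, with the same properties.

Call $S:\R\to\M$ \emph{strongly $C^1$} if, almost surely, $t\mapsto S(t)\psi$ is $C^1$ for every $\psi$, and the derivative $\dot S(t)$ is locally bounded in $\M$.

\begin{lemma}\label{lemconv}
Let $p=1$ or $2$.
\begin{enumerate}
\item[(i)] If $B_n\sto B$, $C_n\sto C$, and $A_n\to A$ in $L^p$, then $B_nA_nC_n^*\to BAC^*$ in $L^p$.
\item[(ii)] If $S_1,S_2$ are strongly $C^1$ and $A(t)$ is differentiable in $L^p$, then $S_1AS_2^*$ is differentiable in $L^p$, with derivative $\dot S_1AS_2^*+S_1\dot AS_2^*+S_1A\dot S_2^*$.
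\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lemnorms}(i) and density, (i) reduces to showing $\|(B_n-B)A\|_p\to0$ for $A\in\M_p$. For $p=2$ this is dominated convergence. The case $p=1$ follows by factoring $A$. For (ii), apply (i) to difference quotients.
\end{proof}

We identify an element of $L^1$ with one of $L^2$ when they define the same functional $B\mapsto\T(BA)$ on $\M_1$. This is the case for the two limits of a sequence that converges in both spaces. The identification loses nothing. Indeed, for $A=u|A|\in\M_2$ the projections $e_n=1_{[1/n,\infty)}(|A|)$ lie in $\M_1$, and we have $Ae_n\to A$ in $L^2$ and $\T(e_nu^*A)\to\|A\|_1$. So $\M_1$ is dense in $L^2$, and $\|A\|_1=\sup\{|\T(BA)|:B\in\M_1,\ \|B\|_\infty\le1\}$ on $\M_1$, hence on $L^1$.

\subsection{Gauge transformations}

Each $\G_q$ is an automorphism of $\M$ that preserves $\T$ and the norms, so it extends to $L^1$ and $L^2$. Sending $A$ to the integral kernel $A_\omega(x,y)$ of $A_\omega\chi_0$ maps $L^2$ isometrically onto a closed subspace of $\mathrm L^2(\Omega\times\R^d\times\Lambda)$. There $\G_q$ acts as multiplication by $\e^{iq\cdot(x-y)}$. Hence $\G_q$ is strongly continuous on $L^2$, and by factorization also on $L^1$.

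The same picture shows that the following are equivalent for $A\in\M_2$:
\begin{enumerate}
\item[(a)] $\E\||x|A\chi_0\|_{\HS}^2<\infty$;
\item[(b)] $q\mapsto\G_q(A)$ is $C^1$ in $L^2$;
\item[(c)] $\|\G_q(A)-A\|_2=O(|q|)$ as $q\to0$.
\end{enumerate}
Indeed, (a) implies (b) by dominated convergence, (b) clearly implies (c), and (c) implies (a) by Fatou's lemma. Let $\W$ be the set of these $A$, and put $\partial_jA=\partial_{q_j}\G_q(A)|_{q=0}$. Its kernel is $i(x_j-y_j)A_\omega(x,y)$, that is, $\partial_jA=i[x_j,A]$.

\begin{lemma}\label{lemprod}
If $A,B\in\W$, then $AB\in\M_1\cap\W$, the map $q\mapsto\G_q(AB)$ is $C^1$ in both $L^1$ and $L^2$, and $\partial_j(AB)=(\partial_jA)B+A\,\partial_jB$.
\end{lemma}

\begin{proof}
We have $\G_q(AB)=\G_q(A)\G_q(B)$. Since $A$ and $B$ are bounded, $AB$ satisfies (c). The claims in $L^1$ hold because the product $L^2\times L^2\to L^1$ is bounded and bilinear.
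\end{proof}

\section{Ergodic magnetic Hamiltonians}

\subsection{The Hamiltonian and its density of states}

\begin{assumption}\label{assH}
The random potentials $\A_\omega,V_\omega$ satisfy the Leinfelder--Simader conditions almost surely. The operator $H_\omega$ is covariant, and $\la\varphi,H_\omega\psi\ra$ is measurable for all $\varphi,\psi\in\Cc$.
\end{assumption}

On $\Cc$ we have $2D_j=i[H,x_j]$ and $\la\varphi,K\psi\ra=\la D\varphi,D\psi\ra$. So $D_j$, $K$ and $V$ are also measurable and covariant there. The event that the negative part of $V_\omega$ satisfies \eqref{rel} with given rational $\alpha,\beta$ is therefore invariant. By ergodicity we may take $\alpha,\beta$ nonrandom, and then all bounds in Section~\ref{secop} are uniform in $\omega$.

A Schr\"odinger operator that is essentially self-adjoint and weakly measurable on $\Cc$ has measurable bounded Borel functions (see \cite{PF}). Thus such functions of $H$, $H(t)$ and $K$ lie in $\M$. So do $v_jR$, $H_qR$ and $HR_q$. By taking strong limits we find that $U(t,s)$, $\Gamma(t)$, $W(t,s)$ and $H(t)\Gamma(t)R$ lie in $\M$; for the last two, replace $H(t)$ by $H(t)1_{[1,n]}(H(t))$ and let $n\to\infty$.

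Let $P_\lambda=1_{[1,\lambda]}(H)$. If $A\in L^p$ and $RA=0$, then $P_\lambda A=(HP_\lambda)RA=0$ for all $\lambda$, so $A=0$ by Lemma~\ref{lemconv}(i). Thus multiplication by $R$, or by $R(t)$, is injective on $L^p$ from either side. Also $R(t)L^p=RL^p$, since $H(t)R$ and $HR(t)$ are in $\M$. This justifies the definitions of $H(t)A$ and $v_j(t)A$ in the introduction.

From now on $m$ is the least integer greater than $d/4$.

\begin{lemma}\label{lemweyl}
We have $\T(P_\lambda)\le2(\kappa\lambda/2\pi)^{d/2}$ for $\lambda\ge1$. Consequently $R^m\in\M_2$.
\end{lemma}

\begin{proof}
Let $t=1/(2\kappa\lambda)$. By \eqref{form} and the inequality $\e^{-tK}\ge1-tK$, we have $P_\lambda\e^{-tK}P_\lambda\ge\frac12P_\lambda$. By \eqref{dia}, $\e^{-tK/2}$ maps $\mathrm L^2$ to $\mathrm L^\infty$ with norm at most $(4\pi t)^{-d/4}$. Since $\Lambda$ has volume one, the same number bounds $\|\chi_0\e^{-tK/2}\|_{\HS}$. Hence
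\[
\T(P_\lambda)\le2\|\e^{-tK/2}P_\lambda\|_2^2\le2\|\e^{-tK/2}\|_2^2\le2(4\pi t)^{-d/2}.
\]
Finally, $\|R^m\|_2^2=2m\int_1^\infty\lambda^{-2m-1}\T(P_\lambda)\di\lambda<\infty$.
\end{proof}

\begin{lemma}\label{lemsmooth}
We have $R^{2m+1}\in\W$, and $g(H)\in\W$ for every Schwartz function $g$.
\end{lemma}

\begin{proof}
These operators are in $\M_2$ by Lemma~\ref{lemweyl}. We check condition (c). For any $n\ge1$,
\begin{equation}\label{tele}
R_q^n-R^n=\sum_{l+l'=n-1}R_q^{\,l}(R_q-R)R^{l'} .
\end{equation}
Take $n=2m+1$. Then $l\ge m$ or $l'\ge m$ in each term, so \eqref{dR} gives $\|R_q^n-R^n\|_2\le nc|q|\,\|R^m\|_2$.

Next, $g(H)=\phi(R^n)$, where $\phi\in\Cc(\R)$ equals $g(u^{-1/n})$ for $0<u\le1$ and vanishes for $u\le0$. Such a $\phi$ exists because $g$ is a Schwartz function. Write $\phi(u)=\int\hat\phi(t)\e^{itu}\di t$. For self-adjoint $B,B'\in\M$ we have
\[
\e^{itB'}-\e^{itB}=i\int_0^t\e^{isB'}(B'-B)\e^{i(t-s)B}\di s .
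\]
With $B=R^n$ and $B'=R_q^n$, Minkowski's inequality gives
\[
\|\G_q(g(H))-g(H)\|_2\le\|R_q^n-R^n\|_2\int|t\hat\phi(t)|\di t=O(|q|).\qedhere
\]
\end{proof}

\subsection{Time evolution of covariant operators}

By Lemmas~\ref{lemnorms} and~\ref{lemconv}, the maps $\U(t,s)$ are isometries of $L^p$, jointly strongly continuous in $t$ and $s$. The definition of the commutator gives
\begin{equation}\label{sandwich}
R(t)\,[H(t),A]_\ddagger\,R(t)=-[R(t),A].
\end{equation}
The right side makes sense for all $A\in L^p$. So \eqref{weak} below is a weak form of the equation $\dot A=-i[H(r),A]_\ddagger+B$.

\begin{lemma}\label{lemvar}
Let $A:\R\to L^p$ be differentiable and $B:\R\to L^p$ continuous. Suppose that for all $r$,
\begin{equation}\label{weak}
R(r)\bigl(\dot A(r)-B(r)\bigr)R(r)=i[R(r),A(r)].
\end{equation}
Then for all $s$ and $t$,
\[
A(t)=\U(t,s)(A(s))+\int_s^t\U(t,r)(B(r))\di r .
\]
\end{lemma}

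\begin{proof}
Fix $t$ and put $M(r)=W(r,t)^*$ and $S(r)=R(t)U(t,r)$, so that $S(r)=M(r)R(r)$. For $\psi\in\D$ we have $\partial_rS(r)\psi=iS(r)H(r)\psi=iM(r)\psi$. By Lemma~\ref{lemW}, the integrated form of this identity extends to all $\psi$. Thus $S$ is strongly $C^1$ with $\dot S=iM$. Lemma~\ref{lemconv}(ii) and \eqref{weak} give, with all operators taken at time $r$,
\[
\partial_r(SAS^*)=M\bigl(iAR+R\dot AR-iRA\bigr)M^*=SBS^* .
\]
Integrate from $s$ to $t$ and cancel $R(t)$ on both sides.
\end{proof}

\section{Linear response and the Kubo formula}

\subsection{The initial state and the Liouville equation}

\begin{assumption}\label{assZ}
The operator $\zeta$ is nonnegative and has one of the following forms, with $g$ a Schwartz function:
\begin{enumerate}
\item[(a)] $\zeta=g(H)$;
\item[(b)] $\zeta=g(H)h(H)$, where $h$ is Borel, $(1+|\lambda|)^mh(\lambda)$ is bounded, and $\E\||x|h(H)\chi_0\|_{\HS}^2<\infty$.
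\end{enumerate}
\end{assumption}

In \cite{BGKS} the bound on $h$ is imposed only on $[-\beta/(1-\alpha),\infty)$. That half-line contains the spectrum of the unshifted Hamiltonian, so the two conditions are equivalent. Assumptions~\ref{assH} and~\ref{assZ} are in force from here on.

\begin{proposition}\label{propZ}
For each integer $l\ge0$, the operator $H^l\zeta$ lies in $\M_1\cap\W$, and $q\mapsto\G_q(H^l\zeta)$ is $C^1$ in $L^1$ and in $L^2$. Moreover, for $p=1,2$ we have $\partial_j\zeta\in RL^p$, with
\begin{equation}\label{Hdz}
H\partial_j\zeta=v_j\zeta+\partial_j(H\zeta).
\end{equation}
\end{proposition}

\begin{proof}
In case (b), $h(H)\in\M_2$ by Lemma~\ref{lemweyl}, so $h(H)\in\W$. In case (a), write $\zeta=(H^{2m+1}g(H))R^{2m+1}$. In either case Lemma~\ref{lemsmooth} shows that $H^l\zeta$ is a product of two elements of $\W$, and Lemma~\ref{lemprod} applies. For \eqref{Hdz}, differentiate $\G_q(\zeta)=R_q\,\G_q(H\zeta)$ at $q=0$ using \eqref{dR}.
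\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
\emph{Existence.} Define
\[
\varrho(t)=\Gamma(t)\zeta\Gamma(t)^* .
\]
Since $\Gamma(t)$ is an isometry, $\zeta=\Gamma(t)^*\varrho(t)\Gamma(t)$. So $\varrho(t)$ is nonnegative, has the same three norms as $\zeta$, and is a projection if $\zeta$ is. By Lemma~\ref{lemwave}, $\varrho(t)=\U(t,s)(\varrho(s))$.

Because $\zeta$ commutes with $\e^{-isH}$, Lemma~\ref{lemconv}(i) gives $\U(t,s)(\zeta)\to\varrho(t)$ as $s\to-\infty$. Since also $\zeta(s)\to\zeta$ in $L^p$, we obtain \eqref{limits}. The initial condition follows from $\|\varrho(s)-\zeta\|_p=\|\varrho(t)-\U(t,s)(\zeta)\|_p$.

Put $S(t)=\Gamma(t)R$ and $Z(t)=H(t)S(t)=W(t,0)Z(0)$. Then $S$ is strongly $C^1$ with $\dot S=-iZ$, and $\varrho=S(H^2\zeta)S^*$. Hence $H(t)\varrho=Z(H^2\zeta)S^*\in\M_1$, and Lemma~\ref{lemconv}(ii) gives
\[
i\dot\varrho=Z(H^2\zeta)S^*-S(H^2\zeta)Z^*=[H(t),\varrho]_\ddagger .
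\]

\emph{Uniqueness.} By \eqref{sandwich}, the difference $A$ of two solutions satisfies \eqref{weak} with $B=0$. By Lemma~\ref{lemvar}, $\|A(t)\|_p=\|A(s)\|_p$, and this tends to $0$ as $s\to-\infty$.

\emph{The integral formula.} By Proposition~\ref{propZ}, $\zeta(r)$ is $C^1$ in $L^p$, with
\[
\dot\zeta(r)=\sum_k\El_k(r)\,\G_{\F(r)}(\partial_k\zeta)=i\e^{\eta r_-}[\El\cdot x,\zeta(r)].
\]
Since $\zeta(r)$ commutes with $R(r)$, \eqref{weak} holds with $A(r)=\zeta(r)$ and $B(r)=\dot\zeta(r)$. We have $\|\dot\zeta(r)\|_p=O(\e^{\eta r_-})$, so letting $s\to-\infty$ in Lemma~\ref{lemvar} gives \eqref{duhamel}.
\end{proof}

\begin{remark}\label{remL}
(i) Except for \eqref{duhamel}, the proof used only that $\zeta\ge0$ is a function of $H$ with $H^2\zeta\in\M_1$. The rest of Theorem~\ref{thm1} therefore holds for every Fermi projection, with no localization hypothesis.

(ii) Fix $t$, and write the group $A\mapsto\e^{-isH(t)}A\e^{isH(t)}$ on $L^p$ as $\e^{-is\Ll_p(t)}$. Apply Lemma~\ref{lemconv}(ii) with $S_1(s)=S_2(s)=\e^{-isH(t)}R(t)$. It shows that $\Ll_p(t)$ satisfies \eqref{sandwich} on its whole domain. It also shows that $\Ll_p(t)$ agrees with $[H(t),\cdot\,]_\ddagger$ on $R(t)L^pR(t)$, which contains $\varrho(t)$. So Theorem~\ref{thm1} remains true with the Liouvillian $\Ll_p(t)$ in \eqref{liouville}, which is the form given in \cite[Theorem~5.3]{BGKS}.
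\end{remark}

\subsection{The current and its derivative}

The following lemma is due to \cite{BES,BGKS}. It identifies $J_j$ with $\T(v_j(0)\varrho(0))$ and is not needed elsewhere.

\begin{lemma}\label{lemeq}
We have $\T(v_j\zeta)=0$.
\end{lemma}

\begin{proof}
Let $n>4m$. Each term of \eqref{tele} then contains $R^{2m}$ or $R_q^{2m}$, which lie in $\M_1$. The left side has trace zero by gauge invariance. Taking the trace and differentiating in $q_j$ at $0$, we get $n\T(v_jR^{n+1})=0$. Thus $\T(v_jR^{4m+2}f(R))=0$ for all polynomials $f$. By Lemma~\ref{lemconv}(i) this extends to all bounded Borel functions $f$ on $[0,1]$, and $\zeta$ is of the form $R^{4m+2}f(R)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Let $Y_k=H\partial_k\zeta\in L^1$. Then
\[
\U(0,r)\bigl(\G_{\F(r)}(\partial_k\zeta)\bigr)=R(0)\,W(0,r)\,\G_{\F(r)}(Y_k)\,U(0,r)^* .
\]
For $r\le0$, the product to the right of $R(0)$ is continuous in $L^1$, with norm at most $\e^{c|\El|/\eta}\|Y_k\|_1$. So $R(0)$ can be taken out of the integral in \eqref{duhamel}. Since $\T(v_j(0)\zeta(0))=\T(v_j\zeta)$ by gauge invariance, we get $J_j(\eta,\El)=\sum_k s_{jk}(\El)\El_k$, where
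\[
s_{jk}(\El)=-\int_{-\infty}^0\e^{\eta r}\,\T\bigl\{\G_{\F(0)}(v_jR)\,W(0,r)\,\G_{\F(r)}(Y_k)\,U(0,r)^*\bigr\}\di r .
\]
It suffices to show that $s_{jk}(\El)\to\sigma_{jk}(\eta)$ as $\El\to0$.

Fix $r$. By Lemma~\ref{lemwave} and \eqref{WU}, both $U(0,r)$ and $W(0,r)$ converge strongly and boundedly to $\e^{irH}$. Also $\G_{\F(0)}(v_jR)\sto v_jR$, and $\G_{\F(r)}(Y_k)\to Y_k$ in $L^1$. By Lemma~\ref{lemconv}(i), the expression in braces converges in $L^1$ to
\[
v_jR\,\e^{irH}Y_k\e^{-irH}=v_j\,\U^{(0)}(-r)(\partial_k\zeta).
\]
Dominated convergence now gives \eqref{kubo}.
\end{proof}

\subsection{The adiabatic limit and the Hall conductivity}

By Stone's theorem, $\U^{(0)}(t)=\e^{-it\Ll}$ with $\Ll$ self-adjoint on the Hilbert space $L^2$. Its inner product $\la A,B\ra=\T(A^*B)$ is linear in $B$.

\begin{proof}[Proof of Theorem~\ref{thm3}]
Let $Q=1-P$ and $X_j=\partial_jP=X_j^*$. Differentiating $P=P^2$ gives $X_j=X_jP+PX_j$. Hence
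\[
b_j:=X_jP=QX_j\qquad\text{satisfies}\qquad b_j=Qb_jP,\quad X_j=b_j+b_j^* .
\]
By Proposition~\ref{propZ}, both $b_j=QX_j$ and $b_j^*=PX_j$ lie in $RL^p$ for $p=1,2$. We claim that
\begin{equation}\label{key}
b_j\in\D(\Ll),\qquad\Ll b_j=Qv_jP,\qquad b_j\perp\ker\Ll .
\end{equation}

Differentiating $HP=P\cdot HP$ gives $Q\,\partial_j(HP)=b_j(HP)$. Multiplying \eqref{Hdz} on the left by $Q$, we therefore get $Hb_j-b_j(HP)=Qv_jP$. On the other hand, Lemma~\ref{lemconv}(ii) shows that
\[
\U^{(0)}(t)(b_j)=(\e^{-itH}R)\,(Hb_j)\,(\e^{-itH}P)^*
\]
is differentiable in $L^2$, with derivative $-i(Hb_j-b_j(HP))$ at $t=0$. This proves the first two parts of \eqref{key}. If $A\in\ker\Ll$, then $A$ commutes with every $\e^{itH}$. By Lemma~\ref{lemconv}(i) it commutes with every bounded Borel function of $H$, in particular with $P$. So $\la A,b_j\ra=\la QAP,b_j\ra=0$.

Now fix $r$ and let $A=\e^{ir\Ll}b_k$. Then $A=QAP$, and $\U^{(0)}(-r)(X_k)=A+A^*$. The symmetry of $v_j$ gives $P(v_jR)=(v_jP)^*R$, so by cyclicity
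\[
\T(v_jA)=\T\bigl(P(v_jR)(HA)\bigr)=\la v_jP,A\ra,\qquad
\T(v_jA^*)=\T\bigl((v_jP)A^*\bigr)=\la A,v_jP\ra .
\]
By \eqref{key}, $\la v_jP,A\ra=\la\Ll b_j,A\ra$. Inserting this in \eqref{kubo}, we find
\[
\sigma_{jk}(\eta)=-2\operatorname{Re}\int_{-\infty}^0\e^{\eta r}\la\Ll b_j,\e^{ir\Ll}b_k\ra\di r
=-2\operatorname{Im}\la b_j,\Ll(\Ll-i\eta)^{-1}b_k\ra .
\]
As $\eta\downarrow0$, $\Ll(\Ll-i\eta)^{-1}$ converges strongly to the projection onto $(\ker\Ll)^\perp$, which fixes $b_k$. Since $\la b_j,b_k\ra=\T(PX_jX_k)$, we conclude that
\begin{equation}\label{final}
\sigma_{jk}=-2\operatorname{Im}\la b_j,b_k\ra=i\,\T\bigl(P[X_j,X_k]\bigr).
\end{equation}
This is \eqref{streda}, because $X_j=i[x_j,P]$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
If $\A=0$, then $P$ and $Q$ commute with complex conjugation. So $X_j\chi_0$ has a purely imaginary kernel, and so does $b_j\chi_0=QX_j\chi_0$. Hence $\la b_j,b_k\ra$ is real, and \eqref{final} vanishes.
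\end{proof}

\end{document}
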